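\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{subsection}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\val}{val}
\newcommand{\tW}{\widetilde W}
\newcommand{\ba}{\mathbf a}
\newcommand{\cla}{\overline{\mathbf a}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\up}{\mathbin{\triangleright}}
\newcommand{\dn}{\mathbin{\triangleleft}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}

\begin{document}

\title{The Hodge-Newton decomposition for arbitrary alcoves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Hodge-Newton decomposition of G\"ortz, Haines, Kottwitz and Reuman applies to the affine Deligne-Lusztig variety $X_x(b)$ when $x$ is a $P$-alcove. We prove a decomposition for every $x$ and every connected reductive group, assuming only that the Newton point of $b$ touches the generic Newton point of $IxI$. At each parahoric level we determine which irreducible components come from a Levi subgroup. For maximal parabolic subgroups in type $A$, and for the Siegel parabolic subgroup in type $C$, touching at a break point is equivalent to reduction to the Levi subgroup at some parahoric level. This equivalence fails for every other maximal parabolic subgroup of a split simple group.
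\end{abstract}

\maketitle

\section{Introduction}
\subsection{}
Let $G$ be a connected reductive group over a non-archimedean local field $F$. Let $L$ be the completed maximal unramified extension of $F$, with Frobenius $\sigma$, and let $I\subset G(L)$ be a $\sigma$-stable Iwahori subgroup. An element $x$ of the Iwahori-Weyl group $\tW$ and an element $b\in G(L)$ determine the affine Deligne-Lusztig variety
\[
X_x(b)=\{g\in G(L)/I:\ g^{-1}b\sigma(g)\in IxI\}.
\]
We put $X_{\le x}(b)=\bigcup_{y\le x}X_y(b)$, and write $X_{K,x}(b)$ and $X_{K,\le x}(b)$ for the analogues at a parahoric level $K\supset I$. (Further notation is in \ref{notation}.) A Hodge-Newton decomposition relates such a variety to the Levi component of a parabolic subgroup $P=MN$. The aim of this paper is to prove one with no hypothesis on $x$.

The known decompositions are of two kinds. The first assumes an equality in Mazur's inequality $\nu_b\le\mu$. It goes back to Katz \cite{Ka}, and was extended to affine Grassmannians by Kottwitz \cite{K2}, Viehmann \cite{V1} and Mantovan-Viehmann \cite{MV}, and to unions over the $\mu$-admissible set by G\"ortz, He and Nie \cite{GHN2}. The second is the main theorem of G\"ortz, Haines, Kottwitz and Reuman \cite[Theorem 2.1.4]{GHKR}. It assumes that $x\ba$ is a $P$-alcove, and concludes that $X_x(b)$ and $X^M_x(b)$ have the same orbits under the respective $\sigma$-centralizers. It was carried over to quasi-split groups in \cite{GHN1} and \cite{S2}, and Nie \cite{N} proved a converse concerning the whole double coset. For most $x$ the alcove $x\ba$ is not a $P$-alcove for any proper $P$, and the difficulty of finding the right condition on a pair $(x,b)$ is noted in He's survey \cite{H1}.

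For the rest of this introduction let $G$ be split and $P$ standard, and let $b\in M(L)$ be an element whose $M$-dominant Newton point $\nu_b$ is $G$-dominant. The sharp upper bound for Newton points on $IxI$ is the generic Newton point $\nu_x$, which is known explicitly (\cite{V2}, \cite{S1}). Our hypothesis is the equality case of this bound:
\begin{equation}\label{touch}
\nu_x-\nu_b\ \text{ lies in the span of the coroots of }M.
\end{equation}
When $X_x(b)\ne\emptyset$, each of the two earlier hypotheses implies \eqref{touch}.

Let $\cB_M$ be the building of $M$, inside the building of $G$. Retracting the alcove $g\ba$ along $P$ and along the opposite parabolic subgroup produces two affine functions $u_g\ge v_g$ on $\cla$. They agree at $p$ if and only if $gp\in\cB_M$. In section \ref{sec.statement} we attach to $x$ and $P$ certain disjoint finite intervals $[v,u]$ of affine functions, called \emph{blocks}. Each has at most $|W/W_M|$ elements, and $u-v$ belongs to a finite set that does not depend on $x$. For a block $\beta$ put
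\[
X_\beta=\{g\in X_{\le x}(b):\ u_g,v_g\in\beta\}.
\]
Here is our main result; $J_b$ is the $\sigma$-centralizer of $b$.

\begin{theorem}[Theorem \ref{main}]
Let $x$ be arbitrary, and assume \eqref{touch}. Then each $X_\beta$ is open and closed in $X_{\le x}(b)$, and
\[
X_{\le x}(b)=\coprod_\beta\,(J_b\cap N(L))\cdot X_\beta .
\]
If $g\in X_{[v,u]}$, then $gp\in\cB_M$ for every $p\in\cla$ with $u(p)=v(p)$.
\end{theorem}

A $P$-alcove has a block with one element. In that case we recover the decomposition of \cite{GHKR} in a geometric form: every connected component of $X_x(b)$ is a $J_b$-translate of a connected component of $X^M_x(b)$ (Theorem \ref{Palcove}).

Call a point of $G(L)/K$ \emph{decomposed} if its facet lies in $\cB_M$. The decomposed points of $X_{K,x}(b)$ form a finite union of affine Deligne-Lusztig varieties for $M$. Our second result shows that the main theorem accounts for every irreducible component of $X_{K,x}(b)$ arising in this way.

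\begin{theorem}[Theorem \ref{converse}]
Let $x$ be the longest element of $W_KxW_K$. An irreducible component of $X_{K,x}(b)$ consists of decomposed points if and only if \eqref{touch} holds and the component lies in the image of some $X_{[v,u]}$ with $u=v$ on the facet of $K$.
\end{theorem}

For $K=I$, a single such component, for a single $b$, already forces $x\ba$ to be a $P'$-alcove for a conjugate $P'$ of $P$.

One would like \eqref{touch} always to yield decomposed points at \emph{some} parahoric level. For maximal $P$ we determine when this is so.

\begin{theorem}[Theorem \ref{vertex}]\label{intro.vertex}
Suppose that the Dynkin diagram of $G$ is connected and that $P$ is maximal.
\begin{enumerate}
\item[(a)] Let $G$ be of type $A$, or of type $C_n$ with $P$ the Siegel parabolic subgroup. Suppose that $X_x(b)\neq\emptyset$ and that $\nu_b$ is positive on the roots in $N$. Then \eqref{touch} holds if and only if, for some parahoric $K\supset I$, all points of $X_{K,x}(b)$ are decomposed. One can choose $K$ depending only on $x$ and $P$.
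\item[(b)] In every other case there is such a pair $(x,b)$ satisfying \eqref{touch} for which no alcove in $X_x(b)$ has a vertex in $\cB_M$.
\end{enumerate}
\end{theorem}

For $GL_n$, part (a) is Katz's theorem with the Hodge polygon replaced by the generic Newton polygon: if a break point of $\nu_b$ lies on $\nu_x$, then a fixed member of each lattice chain in $X_x(b)$ splits along the slope decomposition. Section \ref{sec.example} gives an example covered by neither of the earlier hypotheses. Part (b) is the reason that the general theorem is stated with blocks, and we do not claim that a general $X_\beta$ is a variety attached to $M$.

The proofs use the Deligne-Lusztig reduction method (see \cite{GH}) through a theorem of He and Nie \cite{HN}, recalled in \ref{reduction}. The link between generic Newton points and Demazure powers is due to He \cite{H2}. The metric description of the building of $J_b$ is due to Cornut and Nicole \cite{CN}; see also \cite{C} for Mazur's inequality in buildings. Our order on affine functions is Lusztig's generic order \cite{Lu}, in the form used by Littelmann \cite{Li}.

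\subsection{Notation}\label{notation}
From now on $G$ is arbitrary unless we say otherwise. Let $\epsilon$ be a uniformizer of $F$, with $\val\epsilon=1$, and let $\mathfrak o$ be the valuation ring of $L$. Let $\cB$ be the Bruhat-Tits building \cite{BT} of $G_{\rm ad}$ over $L$, with a Euclidean metric invariant under $G(L)$ and $\sigma$. Fix a maximal $L$-split torus $S$, defined over $F$, whose apartment $\cA$ contains the alcove $\ba$ of $I$. Let $W$ be the Weyl group of $S$ over $L$. As in \cite{GHKR}, $\epsilon^\lambda$ translates $\cA$ by $\lambda$. The root subgroup $U_a$ of an affine root $a$ then fixes the half-apartment $\{a\le0\}$. The reflection in a wall $H$ is $s_H$.

We write $\inv(g,g')=y$ if $g^{-1}g'\in IyI$. The Demazure product $y*y'$ is the largest of the elements $zz'$ with $z\le y$, $z'\le y'$. Varieties are perfect schemes, identified with their sets of closed points, and we often write $g$ for $gI$. The set of $\sigma$-conjugacy classes meeting $IxI$ is $B(G)_x$.

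Given $b$, we put $\theta=b\sigma$. It acts on $G(L)/I$ and on $\cB$, and on $G(L)$ by ${}^\theta h=b\sigma(h)b^{-1}$, with fixed group $J_b$. Thus $g\in X_x(b)$ means $\inv(g,\theta g)=x$. The Newton homomorphism \cite{K1} of $b$ is $\nu_b$.

We fix a parabolic subgroup $P=MN$ of $G_L$ with $M\supset S$, whose conjugacy class is $\sigma$-stable. Its opposite is $\overline P=M\overline N$, and $\cB_M=M(L)\cA$. Let $\chi$ be the determinant of $M$ on $\Lie N$. We also view $\chi$ as a linear form on the vector space of $\cA$, with gradient $\chi^\vee$. The roots of $M$ vanish on $\chi^\vee$, and those of $N$ are positive on it. For a vector $\lambda$ put
\[
|\lambda|=\max_{w\in W}\langle w\chi,\lambda\rangle .
\]
This function is $W$-invariant, subadditive and positively homogeneous.

\section{Statement of the main theorem}\label{sec.statement}
\subsection{The hypothesis}
Call $b$ \emph{compatible} if ${}^\theta P=P$ and ${}^\theta M=M$. For split $G$ this means $b\in M(L)$. For compatible $b$ the homomorphism $\nu_b$ factors through $M$ (see \ref{Jb}), and
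\[
c(b):=\langle\chi,\nu_b\rangle
\]
is the sum of the slopes of $\theta$ on $\Lie N$. We call $b$ \emph{$P$-dominant} if it is compatible and these slopes are $\ge0$; the last condition is equivalent to $c(b)=|\nu_b|$. We call $b$ \emph{$P$-regular} if they are $>0$, in which case $J_b\subset M(L)$. Put
\[
c_x:=\max\{|\nu_{b'}|:[b']\in B(G)_x\}=|\nu_x|.
\]
Our hypothesis will be $c(b)=c_x$. In the setting of the introduction, and when $\nu_b\le\nu_x$, it is equivalent to \eqref{touch}.

\subsection{Two functions on the building}
Fix an affine function $f_P$ on $\cA$ with linear part $\chi$. For $n\in N(L)$, $\bar n\in\overline N(L)$, $m\in M(L)$ and $p\in\cA$ put
\[
h_P(nmp)=h_{\overline P}(\bar nmp)=f_P(p)+\val\chi(m).
\]
Up to a common positive factor, $h_P$ and $-h_{\overline P}$ are the Busemann functions on $\cB$ of the two ends of a line in $\cA$ with direction $\chi^\vee$. The union of the lines parallel to this one is $\cB_M$. Hence
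\begin{equation}\label{busemann}
h_P\ge h_{\overline P},\quad\text{with equality exactly on }\cB_M.
\end{equation}
Let $\cE$ be the set of affine functions on $\cA$ with linear part in $W\chi$. By the Iwasawa decomposition, each $g\in G(L)/I$ determines $u_g,v_g\in\cE$ such that
\[
u_g(p)=h_P(gp),\qquad v_g(p)=h_{\overline P}(gp)\qquad(p\in\cla).
\]

\subsection{Blocks}
For $f\in\cE$ and a wall $H$, the function $f\circ s_H-f$ vanishes on $H$ and so has constant sign on $\ba$. Let $\preceq$ be the partial order on $\cE$ generated by the relations $f\preceq f\circ s_H$ for which $f\circ s_H\ge f$ on $\ba$. It is invariant under $\sigma$ and under adding constants, and $f\preceq f'$ implies $f\le f'$ on $\cla$.

By Lemma \ref{demazure} below, the set $\{f\circ z:z\le y\}$ has a largest element $f\up y$ and a smallest element $f\dn y$. Define operators on $\cE$ by
\[
D_yf=(f\up y)\circ\sigma,\qquad E_yf=(f\circ\sigma^{-1})\dn y^{-1},
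\]
and, for our given $x$, by $Tf=D_xf-c_x$ and $T'f=E_xf+c_x$.

\begin{defn}
A \emph{block} of $x$ is an interval $[v,u]=\{f\in\cE:v\preceq f\preceq u\}$, with $v\preceq u$, such that $T^nv=u$ and $T'^nu=v$ for all large $n$.
\end{defn}

Proposition \ref{blocks} shows that blocks are finite and disjoint, and how to find them.

\begin{theorem}\label{main}
Let $x\in\tW$, and let $b$ be $P$-dominant with $c(b)=c_x$. For a block $\beta$ of $x$ put $X_\beta=\{g\in X_{\le x}(b):u_g,v_g\in\beta\}$.
\begin{enumerate}
\item[(a)] Any union of sets $X_\beta$ is open and closed in $X_{\le x}(b)$.
\item[(b)] We have $X_{\le x}(b)=\coprod_\beta(J_b\cap N(L))\cdot X_\beta$. In particular $X_{\le x}(b)=\coprod_\beta X_\beta$ if $b$ is $P$-regular.
\item[(c)] Let $g\in X_{[v,u]}$. Then $gp\in\cB_M$ for all $p\in\cla$ with $u(p)=v(p)$. Moreover $\chi(m)\in\mathfrak o$ for every element $\bar nmn$ of $gIg^{-1}\cap\overline NMN$.
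\end{enumerate}
\end{theorem}

The last assertion says that the principal minor attached to $P$ is integral on $gIg^{-1}$. It is the part of the Iwahori factorization that survives even when $g\cla$ does not meet $\cB_M$.

\section{Affine functions and retractions}
\subsection{Demazure operators}

\begin{lemma}\label{demazure}
The elements $f\up y$ and $f\dn y$ exist, and are order preserving in $f$. We have $(f\up y)\up y'=f\up(y*y')$, and likewise for $\dn$. Moreover
\[
f'\preceq f\up y\iff f'\dn y^{-1}\preceq f .
\]
\end{lemma}

\begin{proof}
Elements of length $0$ act on $\cE$ by automorphisms of the order. Let $s$ be a simple reflection. Then $f$ and $f\circ s$ are comparable, so $f\up s$ and $f\dn s$ exist. Consider a generating relation $f\preceq f'=f\circ s_H$. If $s_H=s$, then $\{f,f\circ s\}=\{f',f'\circ s\}$. Otherwise $\ba$ and $s\ba$ lie on the same side of $H$, so $f\circ s\preceq f'\circ s$. In both cases $f\up s\preceq f'\up s$ and $f\dn s\preceq f'\dn s$.

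If $f'\preceq f\up s$, then $f'\dn s\preceq(f\up s)\dn s=f\dn s\preceq f$. The converse is similar. The statements for general $y$ follow by composing along a reduced word and using the subword description of the Bruhat order.
\end{proof}

In particular $T$ and $T'$ preserve the order, commute with adding constants, and satisfy
\begin{equation}\label{adjoint}
f'\preceq Tf\iff T'f'\preceq f.
\end{equation}

Say that $y$ is \emph{$f$-ascending} if $f\circ s_H\ge f$ on $\ba$ for every wall $H$ separating $\ba$ from $y\ba$. Equivalently, $f\preceq f\circ s_1\preceq f\circ s_1s_2\preceq\cdots$ along one (or any) reduced word for $y$. In this case
\begin{equation}\label{ascending}
f\up y=f\circ y,\qquad(f\circ y)\dn y^{-1}=f .
\end{equation}
Any $y$ becomes $f$-ascending after left multiplication by a translation deep in a Weyl chamber whose closure contains the gradient of $f$. Hence
\begin{equation}\label{compare}
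\text{for all }f,f'\in\cE\text{ there is a }t\in\mathbb R\text{ with }f\preceq f'+t .
\end{equation}

\subsection{The functions $u_g$ and $v_g$}

\begin{lemma}\label{positions}
Let $g,g'\in G(L)/I$.
\begin{enumerate}
\item If $\inv(g,g')\le y$, then $u_{g'}=u_g\circ z$ for some $z\le y$. Thus $u_g\dn y\preceq u_{g'}\preceq u_g\up y$. The same holds for $v$.
\item If $g\ba,g'\ba\subset\cB_M$, then $u_{g'}=u_g\circ\inv(g,g')$.
\item We have $v_g\preceq u_g$.
\item For $f\in\cE$, the sets $\{g:u_g\preceq f\}$ and $\{g:v_g\succeq f\}$ are closed.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U$ be the unipotent radical of a Borel subgroup of $G_L$ containing $S$ and contained in $P$. If $g\in U(L)wI$, then $u_g=f_P\circ w$. Now (1) follows from $U(L)wIsI\subset U(L)wI\cup U(L)wsI$; for $v$ use the opposite Borel subgroup. Part (2) holds because the two alcoves lie in an apartment of $M$, on which $h_P$ is affine.

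Let $Z\subset G(L)/I$ be bounded. Its points are of the form $nwI$, with $w$ in a finite set and $n$ in a bounded subset of $U(L)$. Choose a translation $t$ so antidominant for $U$ that all these $n$ fix $t\ba$, and that minimal galleries from $t\ba$ to these $w\ba$ cross all their walls in the positive direction (compare \cite[11.2]{GHKR}). Then $\inv(t,nw)=t^{-1}w$ is $u_t$-ascending, and so
\[
u_g=u_t\up\inv(t,g)\qquad(g\in Z).
\]
Since $v_t=u_t$, part (3) now follows from (1). The formula also shows that $\{g\in Z:u_g\preceq f\}$ is the intersection of $Z$ with a union of translated Schubert varieties. The argument for $v$ is symmetric.
\end{proof}

\section{Review of $\sigma$-centralizers and of the reduction method}
\subsection{The building of $J_b$}\label{Jb}
Let $M_b$ be the centralizer of $\nu_b$ in $G_L$. By \cite{K1}, $\theta$ is the Frobenius of an $F$-form of $M_b$ whose group of $F$-points is $J_b$. For a suitable integer $k>0$ one has
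\begin{equation}\label{decent}
\theta^k=\epsilon^{k\nu_b}\sigma_1,
\end{equation}
where $\sigma_1$ is a $G(L)$-conjugate of $\sigma^k$ that fixes $\nu_b$. The building $\cB_{M_b}\subset\cB$ is the union of the lines parallel to $\nu_b$ (all of $\cB$ if $b$ is basic). By unramified descent \cite[II, 5.1],
\[
\cB^b:=\{z\in\cB_{M_b}:\theta z=z+\nu_b\}
\]
is the building of $J_b$ over $F$, up to a Euclidean factor. It is locally finite. Each maximal $F$-split torus of $J_b$ lies in a $\theta$-stable maximal $L$-split torus of $M_b$, whose apartment meets $\cB^b$ in an apartment of $\cB^b$. Since all axes of an isometry are parallel \cite[II.6.8]{BH}, $\cB^b$ is the set of all points of $\cB$ that are fixed by $\theta$ or lie on an axis of $\theta$; cf.\ \cite{CN}.

Suppose that $b$ is compatible. A multiple $\lambda$ of $\chi^\vee$ is then a $\theta$-fixed cocharacter of $G_{\rm der}$ (we choose the metric so that $\chi^\vee$ is rational). Thus $\epsilon^\lambda$ lies in $J_b$ and commutes with $\nu_b$. It follows that $\nu_b$ factors through $M$, and that $P\cap M_b$ and $\overline P\cap M_b$ are opposite parabolic subgroups defined over $F$. Taking a maximal $F$-split torus through $\lambda$, we obtain a $\theta$-stable apartment $\cA'$ of $M\cap M_b$. The Iwasawa decomposition of $J_b$ gives
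\begin{equation}\label{iwasawa}
\cB^b=(J_b\cap N(L))\cdot(\cB^b\cap\cB_M)=(J_b\cap\overline N(L))\cdot(\cB^b\cap\cB_M).
\end{equation}
By local finiteness, in either expression finitely many translates of $\cB^b\cap\cB_M$ cover a given bounded subset of $\cB^b$.

Since $\theta$ fixes both ends of the lines with direction $\chi^\vee$, it changes $h_P$ and $h_{\overline P}$ by constants. Evaluating on $\cA'\cap\cB^b$ shows that both constants are $c(b)$. Therefore
\begin{equation}\label{shift}
u_{\theta g}\circ\sigma=u_g+c(b),\qquad v_{\theta g}\circ\sigma=v_g+c(b).
\end{equation}
With Lemma \ref{positions}(1) this gives
\begin{equation}\label{critical}
u_g+c(b)\preceq D_xu_g,\qquad v_g+c(b)\preceq D_xv_g\qquad(g\in X_{\le x}(b)).
\end{equation}

\subsection{The reduction method}\label{reduction}
Some power $(x\sigma)^n$ of the affine map $x\sigma$ of $\cA$ is a translation, say by $n\nu$. The set $V_x=\{p\in\cA:x\sigma(p)=p+\nu\}$ is a non-empty affine subspace, stable under translation by $\nu$. Call $x$ \emph{terminal} if there is a point $e\in V_x\cap\cla$ such that every wall through $e$ contains $V_x$. We use the following theorem of He and Nie \cite[\S2]{HN} (Proposition 2.5 in the arXiv version).

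\begin{theorem}[He-Nie]
For each $x\in\tW$ there is a sequence $x=y_0,y_1,\dots,y_d$ of non-increasing lengths, with $y_d$ terminal and $y_{i+1}=s_iy_i\sigma(s_i)$ for simple reflections $s_i$.
\end{theorem}

Let $d(x)$ be the least possible $d$. Say that $y$ is \emph{simpler} than $x$ if $(\ell(y),d(y))$ precedes $(\ell(x),d(x))$ lexicographically. Our inductions will be with respect to this relation.

\begin{lemma}\label{step}
If $x$ is not terminal, there is a factorization $x=x'x''$ with $\ell(x)=\ell(x')+\ell(x'')$ such that every $y\le x_1:=x''*\sigma(x')$ is simpler than $x$.
\end{lemma}

\begin{proof}
Let $y_1=sx\sigma(s)$ begin a shortest sequence. As $y_1\ne x$ and $\ell(y_1)\le\ell(x)$, we have $sx<x$ or $x\sigma(s)<x$. Take $x'=s$ in the first case, and $x''=\sigma(s)$ in the second. Then either $\ell(x_1)<\ell(x)$, or $x_1\in\{y_1,\sigma(y_1)\}$. Finally, $d(\sigma(y_1))=d(y_1)<d(x)$.
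\end{proof}

Keep the notation of the lemma. Since $D_xf=D_{x''}(f\up x')$ and $D_{x_1}f=(D_{x''}f)\up x'$, we have
\begin{equation}\label{rotate}
D_x^{n+1}f=D_{x''}D_{x_1}^n(f\up x').
\end{equation}
For $g\in X_x(b)$ there is a unique $g_1\in G(L)/I$ with
\begin{equation}\label{g1}
\inv(g,g_1)=x',\qquad\inv(g_1,\theta g)=x''.
\end{equation}
It satisfies $g_1^{-1}b\sigma(g_1)\in Ix''I\sigma(x')I$, so $g_1\in X_{\le x_1}(b)$. Conversely, each element of $Ix_1I\subset Ix''I\sigma(x')I$ is $\sigma$-conjugate to an element of $IxI$. Hence
\begin{equation}\label{sandwich}
B(G)_{x_1}\subset B(G)_x\subset\bigcup_{y\le x_1}B(G)_y .
\end{equation}

\begin{lemma}\label{terminal}
Let $x$ be terminal, with $e$ and $\nu$ as above. Let $W_e$ be the group generated by the reflections in the walls through $e$.
\begin{enumerate}
\item If $g\in X_x(b)$, then $gp\in\cB^b$ for all $p\in V_x$ near $e$, and $|\nu_b|=|\nu|$.
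\item For large $n$, the operator $D_x^n$ is constant on each orbit $f\circ W_e$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The points of $V_x$ near $e$ lie in the same facet as $e$, so it is enough to treat $z=ge$. Choose $g$ in its coset so that $g^{-1}b\sigma(g)\in xI$. Then $\theta(gp)=g(p+\nu)$ for $p\in V_x$ near $e$. If $\nu=0$, then $\theta z=z$. Otherwise, taking $p=e+t\nu$ with small $t>0$, we see that $[\theta z,\theta^2z]$ continues the segment $[z,\theta z]=g[e,e+\nu]$ in a straight line. The union of the segments $[\theta^iz,\theta^{i+1}z]$ is thus a local geodesic, hence an axis. In both cases $z\in\cB^b$. The vector from $z$ to $\theta z$ is conjugate both to $\nu$ and to $\nu_b$.

(2) The map $x\sigma$ preserves $V_x$, so it normalizes $W_e$. Write $x=wx_0$ with $w\in W_e$ and $x_0$ shortest in $W_ex$. Then $\tau=x_0\sigma$ preserves the $W_e$-chamber containing $\ba$, so conjugation by $\tau$ permutes the simple reflections of $W_e$. For $w'\in W_e$ we have $x_0\sigma(w')=\tau(w')x_0$, with lengths adding on both sides. Therefore
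\[
D_x^nf=D_{x_0}^n\bigl(f\up(w*\tau(w)*\cdots*\tau^{n-1}(w))\bigr).
\]
Let $Y$ be the set of simple reflections occurring in some $\tau^i(w)$. There is a unique vector $\zeta$ in the span of the coroots of $W_e$ such that $e+\zeta$ lies on the walls belonging to $Y$, and at distance $1$, on the side of $\ba$, from the other simple walls of $W_e$. The linear parts of $w$ and $\tau$ fix $\zeta$, so $e+\zeta\in V_x$. Every wall through $e$ contains $V_x$, so $Y$ consists of all the simple reflections of $W_e$. Hence for large $n$ the Demazure product above is the longest element of $W_e$.
\end{proof}

\section{Generic Newton points and blocks}
\subsection{}
We begin with a form of Mazur's inequality.

\begin{lemma}\label{mazur}
For $f\in\cE$ and $p\in\cla$ we have $(D_xf)(p)\le f(p)+|x\sigma(p)-p|$.
\end{lemma}

\begin{proof}
Since $D_xf=f\circ y\circ\sigma$ with $y\le x$, it suffices to show that $|y\sigma(p)-p|$ is monotone in $y$. Let $s_Hy<y$. The segment from $p$ to $y\sigma(p)$ meets $H$, say at $z$, and
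\[
|s_Hy\sigma(p)-p|\le|s_Hy\sigma(p)-z|+|z-p|=|y\sigma(p)-p|.\qedhere
\]
\end{proof}

The next proposition is a variant of He's result on Demazure powers \cite{H2}.

\begin{prop}\label{growth}
For all $f\in\cE$ and $p\in\cla$ we have $\limsup_n\frac1n(D_x^nf)(p)=c_x$. Consequently:
\begin{enumerate}
\item if $f+t\preceq D^n_xf$ with $n\ge1$, then $t\le nc_x$;
\item if $D_xf=f+c$, then $c=c_x$;
\item $c_x\le|x\sigma(p)-p|$ for all $p\in\cla$.
\end{enumerate}
\end{prop}

\begin{proof}
Denote the limit superior by $\gamma_x$. It is independent of $p$, and by \eqref{compare} also of $f$. It is monotone in $x$.

Let $x$ be terminal. Lemma \ref{mazur} with $p=e$ gives $\gamma_x\le|\nu|$. Since $D_x^nf\succeq f\circ(x\sigma)^n$, we have $(D_x^nf)(e)\ge f(e+n\nu)$ for every $f$, so $\gamma_x\ge|\nu|$. By Lemma \ref{terminal}(1), $c_x=|\nu|$ as well.

If $x$ is not terminal, then $\gamma_x=\gamma_{x_1}$ by \eqref{rotate}. By \eqref{sandwich} and induction, $\gamma_{x_1}\le c_x\le\max_{y\le x_1}\gamma_y=\gamma_{x_1}$. The three consequences follow by iteration, the last one from Lemma \ref{mazur}.
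\end{proof}

\begin{prop}\label{blocks}
\begin{enumerate}
\item Distinct blocks of $x$ are disjoint.
\item If $f,f'$ lie in one block and $f+t\preceq f'$, then $t\le0$.
\item If $f\preceq Tf$, then for $n\ge|W/W_M|$ the interval $[T'^nf,T^nf]$ is independent of $n$, and is a block containing $f$.
\end{enumerate}
\end{prop}

\begin{proof}
For a block $[v,u]$ we have $Tu=u$ and $T'v=v$. So each $f\in[v,u]$ satisfies $T^nf=u$ and $T'^nf=v$ for large $n$. This proves (1). Applying $T^n$ to $f+t\preceq f'$ proves (2).

In (3), the sequence $T^nf$ increases, and by \eqref{adjoint} the sequence $T'^nf$ decreases. Among the first $|W/W_M|+1$ terms of either sequence, two have the same linear part and so differ by a constant $t\ge0$. In both cases (using \eqref{adjoint} in the second) we get $f_1+t\preceq T^kf_1$ for some $f_1$ and some $k\ge1$. By Proposition \ref{growth}(1), $t=0$. Both sequences are therefore stationary, with limits $u$ and $v$, say. From $T'^nf=v$ we get $f\preceq T^nv$, hence $u\preceq T^{2n}v\preceq T^{2n}f=u$. Symmetrically, $T'^{2n}u=v$.
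\end{proof}

By (2), the elements of a block $[v,u]$ have distinct linear parts, and $v$ is the greatest function $\preceq u$ with its linear part. So $u-v$ is determined by the linear parts of $u$ and $v$. This justifies the finiteness statements in the introduction.

\section{Proof of Theorem \ref{main}}
\subsection{The key lemma}
We know that $v_g\preceq u_g$. The following lemma provides a bound in the other direction. It does not require $c(b)=c_x$.

\begin{lemma}\label{key}
Let $b$ be compatible and $g\in X_x(b)$. There is a point $z\in\cB^b$, whose distance from $g\ba$ is bounded in terms of $x$, with the following property. If $j\in J_b$ and $jz\in\cB_M$, then
\[
u_{jg}+n\,c(b)\preceq D_x^nv_{jg}\qquad\text{for some }n\ge1.
\]
\end{lemma}

\begin{proof}
Write $c=c(b)$. Suppose first that $x$ is terminal, and take $z=ge$. It lies in $\cB^b$ by Lemma \ref{terminal}(1). If $jz\in\cB_M$, there is a $g'$ with $g'\ba\subset\cB_M$ and $\inv(g',jg)\in W_e$. As $u_{g'}=v_{g'}$, Lemma \ref{positions}(1) shows that $u_{jg}$ and $v_{jg}$ lie in one $W_e$-orbit. By \eqref{critical} and Lemma \ref{terminal}(2), for large $n$,
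\[
u_{jg}+nc\preceq D_x^nu_{jg}=D_x^nv_{jg}.
\]

If $x$ is not terminal, take $x',x'',x_1$ as in Lemma \ref{step} and $g_1$ as in \eqref{g1}. Then $g_1\in X_y(b)$ for some $y\le x_1$, and we let $z$ be the point attached to $g_1$ by induction. Suppose that $jz\in\cB_M$. The induction hypothesis, Lemma \ref{positions}(1) and \eqref{shift} give
\[
u_{jg_1}+nc\preceq D_{x_1}^nv_{jg_1},\qquad
v_{jg_1}\preceq v_{jg}\up x',\qquad
u_{jg}+c\preceq D_{x''}u_{jg_1}.
\]
Combining these with \eqref{rotate}, we obtain
\[
u_{jg}+(n+1)c\preceq D_{x''}D_{x_1}^n(v_{jg}\up x')=D_x^{n+1}v_{jg}.\qedhere
\]
\end{proof}

\subsection{End of the proof}
Assume now that $c(b)=c_x$. Let $g\in X_y(b)$ with $y\le x$, and let $z$ be given by Lemma \ref{key}. Let $j\in J_b$ satisfy $jz\in\cB_M$. By \eqref{critical}, Lemma \ref{positions}(3) and Lemma \ref{key},
\[
v_{jg}\preceq Tv_{jg},\qquad v_{jg}\preceq u_{jg}\preceq T^nv_{jg}
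\]
for some $n$. By Proposition \ref{blocks}(3), $v_{jg}$ and $u_{jg}$ lie in one block $\beta$. That is, $jg\in X_\beta$.

By \eqref{iwasawa} we may take $j\in N(L)$, and then $u_{jg}=u_g$. So $u_g$ always lies in a block, and $(J_b\cap N(L))X_\beta$ is the set of $g\in X_{\le x}(b)$ with $u_g\in\beta$. This proves (b).

By Lemma \ref{positions}(3), the set $X_{[v,u]}$ is defined in $X_{\le x}(b)$ by the conditions $v\preceq v_g$ and $u_g\preceq u$. It is closed by Lemma \ref{positions}(4). Let $Z$ be a bounded irreducible subset of $X_{\le x}(b)$. The points $z$ attached to the points of $Z$ form a bounded set, so finitely many $j\in J_b\cap N(L)$ suffice above. Only finitely many blocks occur, because $u_g$ takes finitely many values on $Z$. Thus $Z$ is covered by finitely many closed sets $j^{-1}X_\beta$, and lies in one of them. Hence the block containing $u_g$ is a locally constant function of $g$. Using $\overline N$ in place of $N$, we get the same for $v_g$. This proves (a).

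Let $g\in X_{[v,u]}$. Then $0\le u_g-v_g\le u-v$ on $\cla$, and the first assertion of (c) follows from \eqref{busemann}. If $\bar nmn\in gIg^{-1}$, consider the point $g'I=mngI=\bar n^{-1}gI$. It has $u_{g'}=u_g+\val\chi(m)$ and $v_{g'}=v_g$. Hence $v_g-\val\chi(m)\preceq u_g$, and Proposition \ref{blocks}(2) gives $\val\chi(m)\ge0$. \qed

\section{Relation with the known decompositions}
\subsection{Equality in Mazur's inequality}

\begin{cor}\label{katz}
Let $b$ be $P$-dominant, and suppose that $c(b)=|x\sigma(p)-p|$ for some $p\in\cla$. Then for each $g\in X_{\le x}(b)$ there is a $j\in J_b\cap N(L)$ with $jgp\in\cB_M$.
\end{cor}

\begin{proof}
By \eqref{critical} and Proposition \ref{growth}, $c(b)\le c_x\le|x\sigma(p)-p|$. So Theorem \ref{main} applies. For every block, Lemma \ref{mazur} gives $u(p)=(T^nv)(p)\le v(p)$.
\end{proof}

Let $G$ be split. Taking $p=0$ and $x$ longest in $W\epsilon^\mu W$ gives the decomposition of \cite{K2} and \cite{V1}. Taking $x=\epsilon^{w\mu}$ and $p\in\ba$ shows that the points of the admissible union are decomposed, as in \cite{GHN2}.

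\subsection{$P$-alcoves}
Say that $x\ba$ is a \emph{$P$-alcove} if $x$ is $f_P$-ascending and $f_P\circ x\circ\sigma-f_P$ is constant. For split $G$ this is \cite[Definition 2.1.1]{GHKR}. For compatible $b$ put $X_x^M(b)=X_x(b)\cap M(L)I/I$. For split $G$ this is the usual affine Deligne-Lusztig variety of $M$.

\begin{theorem}\label{Palcove}
Let $x\ba$ be a $P$-alcove. Every class in $B(G)_x$ contains a $P$-dominant element. For each such element $b$ we have $c(b)=c_x$, the subset $X^M_x(b)$ is open and closed in $X_x(b)$, and $X_x(b)=J_b\cdot X_x^M(b)$.
\end{theorem}

The first and last assertions are the surjectivity statements in \cite[Corollary 2.1.3 and Theorem 2.1.4]{GHKR}; see \cite{GHN1} for quasi-split groups. We include a proof valid for all $G$. What Theorem \ref{main} adds is that $X^M_x(b)$ is open.

\begin{proof}
We first prove the following claim, for arbitrary $b$ and $x$.

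\smallskip\noindent
{\bf Claim.} \emph{Let $x$ be $f$-ascending, with $f\circ x\circ\sigma=f+c$, and let $g\in X_x(b)$. There is a $\theta$-stable conjugate $(P',M')$ of $(P,M)$ whose associated functions, normalized by a suitable constant, satisfy $u'_g=v'_g=f$.}

\smallskip
For such a pair, $\theta$ shifts $h_{P'}$ by $c$, by Lemma \ref{positions}(2).

Let $x$ be terminal. The gradient $\xi$ of $f$ is fixed by the linear part of $x\sigma$, so it is parallel to $V_x$. By Lemma \ref{terminal}(1), $g(e+t\xi)\in\cB^b$ for small $t$. Extend this segment to a line in $\cB^b$. Both its ends are fixed by $\theta$, and their stabilizers define $(P',M')$. The gradients of $u'_g$ and $v'_g$ have the same norm as $\xi$, and these functions grow at the maximal rate in the direction $\xi$. So both gradients equal $\xi$. The two functions agree at $e$, which proves the claim in this case.

Otherwise use Lemma \ref{step} and \eqref{g1}, and put $f_1=f\circ x'$. Follow a reduced word for $x''$ by one for $\sigma(x')$. Composing $f_1$ with these letters in turn gives an increasing sequence. Now suppose that $y$ is $f_1$-ascending and $f_1\circ y\preceq f_1\circ ys$. Then $ys$ is $f_1$-ascending, and if $ys<y$ then $f_1\circ ys=f_1\circ y$. Applying this letter by letter, we see that each $y$ with $IyI\subset Ix''I\sigma(x')I$ is $f_1$-ascending and satisfies $f_1\circ y\circ\sigma=f_1+c$. By induction there is a pair with $u'_{g_1}=v'_{g_1}=f_1$. By \eqref{ascending}, \eqref{shift} and Lemma \ref{positions}(1),
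\[
u'_g+c\preceq D_{x''}f_1=f+c,\qquad v'_g\succeq f_1\dn x'^{-1}=f.
\]
Since $v'_g\preceq u'_g$, the claim follows.

Return to the theorem, and take $f=f_P$. By \eqref{ascending}, $D_xf=f+c$ and $E_xf=f-c$. So $c=c_x$, and the sets $\{f_P+t\}$ are blocks. For the pair given by the claim, the sum of the slopes of $\theta$ on $\Lie N'$ is $c_x\ge|\nu_b|$. Thus $b$ is dominant for $P'$, and $|\nu_b|=c_x$. Conjugating $(P',M')$ to $(P,M)$ proves the first assertion.

Now let $b$ be $P$-dominant. Then $c(b)=|\nu_b|=c_x$. The set $M(L)I/I$ consists of the $g$ with $u_g=v_g\in f_P+\mathbb R$. Hence $X_x^M(b)$ is open and closed by Theorem \ref{main}(a).

It remains to see that $(P',M')$ is $J_b$-conjugate to $(P,M)$. By \ref{Jb} the two pairs are defined by $F$-rational cocharacters of $J_b$, which we may move into one maximal $F$-split torus. They lie in one orbit of the Weyl group of $G$, and both maximize the inner product with $\nu_b$ on that orbit. So they are conjugate under the Weyl group of $M_b$. After making both dominant by means of the relative Weyl group of $J_b$, they are equal.
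\end{proof}

\section{A converse}
\subsection{}
Let $\mathbf f\subset\cla$ be a $\sigma$-stable facet, with parahoric subgroup $K$, and let $w_K$ be the longest element of its Weyl group $W_K$. Recall that $gK$ is decomposed if $g\mathbf f\subset\cB_M$.

\begin{theorem}\label{converse}
Let $x$ be longest in $W_KxW_K$, let $b$ be $P$-dominant, and let $gK\in X_{K,x}(b)$. The following are equivalent.
\begin{enumerate}
\item[(i)] Some neighborhood of $gK$ in $X_{K,x}(b)$ consists of decomposed points.
\item[(ii)] We have $c(b)=c_x$, and $g\in X_{[v,u]}$ for a block with $u=v$ on $\mathbf f$.
\item[(iii)] The connected component of $gK$ in $X_{K,\le x}(b)$ consists of decomposed points.
\end{enumerate}
\end{theorem}

Put $A^+=N(L)\cap gKg^{-1}$ and $A^-=\overline N(L)\cap gKg^{-1}$. We need a lemma in the spirit of Lang's theorem.

\begin{lemma}\label{lang}
If \textup{(i)} holds, then ${}^\theta A^+\subset A^+$ and $A^-\subset{}^\theta A^-$.
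\end{lemma}

\begin{proof}
Let $\cA'$ be as in \ref{Jb}, and let $z\in\cA'\cap\cB^b$. For $r\ge0$ let $N_r$ be the group generated by the $U_a$, where $a$ runs over the affine roots of $\cA'$ with vector part in $N$ and $a(z)\le-r$. It is normal in $N_0$. Since $\theta z=z+\nu_b$ and $b$ is $P$-dominant, ${}^\theta N_r\subset N_r$. After moving $z$ in the direction $-\chi^\vee$ and taking $r$ large, we have $N_r\subset A^+\subset N_0$.

Now $\theta$ induces an endomorphism of the connected perfect algebraic group $Q=N_0/N_r$. By \eqref{decent}, a high power of it maps $Q$ into the image of $N_0\cap M_b(L)$. On that image $\theta^k$ acts as the Frobenius map $\sigma_1$. So $\theta$ has finitely many fixed points on $Q$. The orbit map $\phi(n)=n^{-1}\cdot{}^\theta n$ therefore has finite fibers and an open image, and is an open map $Q\to Q$.

Let $Q_1$ and $Q_2$ be the images in $Q$ of $A^+$ and ${}^\theta A^+$. They are connected. Suppose that ${}^\theta A^+\not\subset A^+$. Then $Q_1Q_2$ is irreducible of dimension $>\dim Q_1$. As $\phi$ is open, $\phi^{-1}(Q_1Q_2)$ has dimension $>\dim Q_1$ at $1$. For $n\in\phi^{-1}(Q_1Q_2)$ we have
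\[
(ng)^{-1}b\sigma(ng)\in g^{-1}A^+\,{}^\theta A^+\,b\sigma(g)\subset KxK .
\]
So every neighborhood of $gK$ in $X_{K,x}(b)$ contains a point $ngK\ne gK$ with $n\in N(L)$. Such a point is not decomposed, because an $N(L)$-orbit in $\cB$ meets $\cB_M$ only once. This contradicts (i). The second inclusion is proved in the same way, with $\overline N$ and $\theta^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
The map $X_{\le x}(b)\to X_{K,\le x}(b)$ is proper and surjective, with connected fibers $K/I$. When $c(b)=c_x$, each $X_\beta$ is therefore the preimage of an open and closed set. With Theorem \ref{main}(c) this shows that (ii) implies (iii). Clearly (iii) implies (i).

Assume (i), and write $c=c(b)$. Consider the alcoves around $g\mathbf f$ in an apartment of $M$. Their functions form a $W_K$-orbit in $\cE$, with a largest element $u$ and a smallest element $v$. Choose $g^\pm\in gK$ with $g^\pm\ba\subset\cB_M$, $u_{g^+}=u$ and $u_{g^-}=v$. Put $y^\pm=\inv(g^\pm,\theta g^\pm)$. By Lemma \ref{positions}(2) and \eqref{shift},
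\[
u\circ y^+\circ\sigma=u+c,\qquad v\circ y^-\circ\sigma=v+c .
\]

We claim that $y^+$ is $u$-ascending and $y^-$ is $v$-ascending. Suppose this fails for one of the signs, and take an apartment of $M$ containing $g^\pm\ba$ and $\theta(g^\pm\ba)$. It has an affine root $a$, with vector part in $N$, that is positive on $g^\pm\ba$ and negative on $\theta(g^\pm\ba)$.

For the sign $-$, minimality of $v$ shows that $a$ does not vanish on $g\mathbf f$. Hence $U_a$ lies in ${}^\theta A^+$ but not in $A^+$. For the sign $+$, the function $u_{\theta g^+}=(u+c)\circ\sigma^{-1}$ is largest in its $W_K$-orbit, so $a$ does not vanish on $\theta(g\mathbf f)$. Hence $U_{-a}$ lies in $A^-$ but not in ${}^\theta A^-$. Both conclusions contradict Lemma \ref{lang}, and the claim is proved.

Since $x=w_K*y^\pm*w_K$, it now follows from \eqref{ascending} that
\[
D_xv=D_xu=u+c,\qquad E_xu=E_xv=v-c.
\]
By Proposition \ref{growth}(2), $c=c_x$. So $[v,u]$ is a block, and $u=v$ on $\mathbf f$. The set $X_{[v,u]}$ contains $g^+$, and hence $g$.
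\end{proof}

For $K=I$ the proof shows that (i) makes $x\ba$ a $P'$-alcove, where $P'$ is the conjugate of $P$ defined by the linear part of $u$.

\section{On the existence of decomposed vertices}
\subsection{}
In this section $G$ is split with connected Dynkin diagram, so $\sigma$ acts trivially on $\cA$. We take $\ba$ to be the dominant alcove at the origin, and $P$ to be the standard maximal parabolic subgroup attached to a simple root $\alpha$. We rescale $\chi$, and all quantities defined from it, so that it becomes the fundamental weight $\omega$ of $\alpha$. Type $B_2$ is counted as $C_2$.

\begin{theorem}\label{vertex}
\begin{enumerate}
\item[(a)] Let $G$ be of type $A$, or of type $C_n$ with $\alpha$ long. Then for every $x\in\tW$
\begin{equation}\label{minimax}
c_x=\min_{p\in\cla}|xp-p|.
\end{equation}
Let $K_0$ be the parahoric subgroup of a point where the minimum is attained. For $P$-regular $b$ with $X_x(b)\ne\emptyset$, the following are equivalent:
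\begin{enumerate}
\item[(i)] $c(b)=c_x$;
\item[(ii)] all points of $X_{K_0,\le x}(b)$ are decomposed;
\item[(iii)] for some parahoric $K\supset I$, all points of $X_{K,x}(b)$ are decomposed.
\end{enumerate}
\item[(b)] In all other cases there are $x$ and a $P$-regular $b$, with $X_x(b)\ne\emptyset$ and $c(b)=c_x$, such that $g\cla\cap\cB_M=\emptyset$ for every $g\in X_x(b)$.
\end{enumerate}
\end{theorem}

\subsection{Proof of (a)}
Let $\mathcal H$ be the convex hull of $\cE$, ordered pointwise on $\cla$. We will extend $D_x$ to an order preserving operator on $\mathcal H$.

In type $A_{n-1}$, with $\alpha$ the $r$-th simple root, the vertices of $\cla$ are the points $e_i=(1^i,0^{n-i})$ modulo $\mathbb R(1^n)$, for $i\in\mathbb Z/n$. Put $\rho=r/n$. In type $C_n$ they are $e_i=((1/2)^i,0^{n-i})$ for $0\le i\le n$, and $\omega$ is the sum of the coordinates. Put $\rho=1/2$. (Exponents denote repeated entries.) Write $f_i=f(e_i)$. In both cases $\mathcal H$ is defined by the inequalities
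\[
-\rho\le f_i-f_{i-1}\le1-\rho,
\]
and $\cE$ consists of the $f$ for which each difference takes one of the two extreme values.

Let $\Delta_if$ be the largest element of $\mathcal H$ agreeing with $f$ at all vertices other than $e_i$. Explicitly,
\[
(\Delta_if)_i=\min(f_{i-1}+1-\rho,\ f_{i+1}+\rho),
\]
where in type $C_n$ an undefined term is omitted. The operator $\Delta_i$ preserves the order and commutes with adding constants. Let $s_i$ be the reflection in the wall opposite $e_i$. Then $\Delta_if\ge f\circ s_i$, since $f\circ s_i\in\mathcal H$ differs from $f$ only at $e_i$. For $f\in\cE$, the elements of $\mathcal H$ that agree with $f$ away from $e_i$ form the segment from $f$ to $f\circ s_i$, so $\Delta_if=f\up s_i$.

Compose these operators along a reduced word for $x$, and then apply its length $0$ part. We obtain an order preserving operator $\Delta_x$ on $\mathcal H$ which extends $D_x$ and satisfies $\Delta_xf\ge f\circ x$.

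Let $\delta$ be the minimum in \eqref{minimax}. The function $f(xp)-f(p)$ is affine in each variable on the compact convex set $(\mathcal H/\mathbb R)\times\cla$, and its maximum over $f$ is $|xp-p|$. By the minimax theorem there is an $f\in\mathcal H$ with $f\circ x\ge f+\delta$ on $\cla$. Choose $f'\in\cE$ with $f'\ge f$. Then for all $k\ge1$
\[
D_x^kf'\ge\Delta_x^kf\ge f+k\delta .
\]
Proposition \ref{growth} gives $c_x\ge\delta$, and its part (3) gives $c_x\le\delta$. This proves \eqref{minimax}.

For $p$ in the facet of $K_0$, the number $|xp-p|$ depends only on $W_{K_0}xW_{K_0}$. So (i) implies (ii), by Corollary \ref{katz} applied to the longest element of this double coset. Clearly (ii) implies (iii). If (iii) holds and $y$ is longest in $W_KxW_K$, then $c(b)=c_y$ by Theorem \ref{converse}. Since $c(b)\le c_x\le c_y$, we get (i). \qed

\subsection{Proof of (b)}
In all remaining cases there is a simple root $\gamma$, of the same length as $\alpha$, whose coefficient in the highest root is at least $2$. Thus $0\le\gamma\le1/2$ on $\cla$. Choose $w\in W$ with $w\alpha=\gamma$ and put $f=w\omega$, so that $\langle f,\gamma^\vee\rangle=1$. Let $\mu=k\omega^\vee$ be a large multiple of the fundamental coweight of $\alpha$ lying in the coroot lattice. Put
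\[
x=\epsilon^{w\mu}s_\gamma,\qquad C=\langle\omega,\mu\rangle.
\]
Then $xp-p=w\mu-\gamma(p)\gamma^\vee$. For $f'\in W\omega\setminus\{f\}$ we have $f'(w\mu)\le C-k$. Hence, for large $k$ and all $p\in\cla$,
\begin{equation}\label{gap}
f(xp-p)=C-\gamma(p)\in[C-\tfrac12,C],\qquad f'(xp-p)<C-1 .
\end{equation}
Proposition \ref{growth}(3) gives $c_x<C$. Let $H$ be the wall $\gamma=1$. Then $f\preceq f\circ s_H=f+1-\gamma$, and so
\[
f+C-1\preceq f+C-\gamma=f\circ x\preceq D_xf .
\]
Proposition \ref{growth}(1) gives $c_x\ge C-1$.

By Mazur's inequality, $\mu-\nu_x$ is a non-negative combination of simple coroots. The coefficient of $\alpha^\vee$ is $C-c_x\in(0,1]$, so $\langle\alpha,\nu_x\rangle\ge k-2>0$. The generic class of $IxI$ therefore has a $P$-regular representative $b\in M(L)$, and $c(b)=c_x$. The elements $b$ and $\epsilon^\mu$ have the same Kottwitz invariant for $G$. Their Kottwitz invariants for $M$ thus differ by an integer multiple of $\alpha^\vee$. Hence $C-c_x$ is an integer, and $c(b)=C-1$.

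Suppose that $g\in X_x(b)$, $p\in\cla$ and $gp\in\cB_M$. Then $gp$ and $\theta(gp)$ lie in an apartment of $M$. The vector between them is conjugate to $xp-p$, and $\omega$ takes on it the value $h_P(\theta(gp))-h_P(gp)=C-1$. This contradicts \eqref{gap}. \qed

\section{An example}\label{sec.example}
\subsection{}
Let $G=GL_5$. We work in the extended apartment $\mathbb R^5$, where $\cla$ is given by $p_1\ge\dots\ge p_5\ge p_1-1$. Let $x$ be the element of length $2$ with
\[
xp=(p_3+1,\ p_5+1,\ p_2,\ p_1,\ p_4).
\]
Its finite part is a $5$-cycle, so $x\ba$ is not a $P$-alcove for any proper $P$. At each vertex $e_i$, the vector $xe_i-e_i$ is a permutation of $(1,1,0,0,0)$.

The first and fourth coordinates of $xp-p$ add up to $1+p_3-p_4\ge1$. At the barycenter $p=\frac14(3,2,1,1,0)$ of $e_0,e_1,e_2,e_4$ we find
\[
xp-p=(\tfrac12,\tfrac12,\tfrac14,\tfrac12,\tfrac14).
\]
By \eqref{minimax}, applied to each maximal parabolic subgroup, the two largest slopes of $\nu_x$ add up to $1$, and all slopes lie in $[\frac14,\frac12]$. Hence $\nu_x=(\frac12,\frac12,\frac13,\frac13,\frac13)$.

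Let $b$ have this Newton point, with slope decomposition $L^5=V'\oplus V''$. Its break point does not lie on the Hodge polygon of any lattice in a chain $\Lambda_\bullet\in X_x(b)$, so Katz's theorem does not apply. Nevertheless Theorem \ref{vertex} shows that
\[
\Lambda_i=(\Lambda_i\cap V')\oplus(\Lambda_i\cap V'')\qquad(i=0,1,2,4)
\]
for every such chain, where $\Lambda_i$ is the lattice belonging to $e_i$. The remaining lattice $\Lambda_3$ never splits, since otherwise the finite part of $x$ would lie in a conjugate of $W_M$.

\end{document}
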